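\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsfonts,bm,theorem,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}\,}{{\mbox{\,$\blacksquare$}\par}}

\newcommand{\cs}{{\mathcal{S}}}
\newcommand{\ci}{{\mathcal{I}}}
\newcommand{\st}{{\text{s.t.}}}

\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Capacity of Private Information Retrieval from Heterogeneous Uncoded Caching Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit private information retrieval (PIR) of one of $K$ messages from $N$ non-colluding databases with uncoded contents and storage sizes $\bm{m}=(m_1,\cdots,m_N)$. Banawan, Arasli, Wei and Ulukus showed that the optimal download cost is the value of a linear program, and that it depends on $\bm{m}$ only through $\sum_n m_n$. We give a short, self-contained proof of both statements for all $K$, $N$ and $\bm{m}$. The known converse derives, and then evaluates, nested harmonic sums of entropies averaged over subsets of databases and messages. We replace it by a single telescoping inequality, obtained by sorting the bits by their number of copies and applying the chain rule in that order. For the placement, the classical wrap-around rule solves the linear program in closed form.
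\end{abstract}

\section{Introduction}
In private information retrieval (PIR) \cite{Chor}, a user downloads one of $K$ messages while hiding its index from each of $N$ databases. When all databases hold all messages, Sun and Jafar \cite{SunJafar} proved that the optimal normalized download cost is $\tilde{D}_N$, where we write
\begin{align}
\tilde{D}_x=1+\frac{1}{x}+\cdots+\frac{1}{x^{K-1}}, \quad x>0
\end{align}
Tian, Sun and Chen \cite{TSC} later found a very compact scheme with the same cost.

Reference \cite{AKT}, by Attia, Kumar and Tandon, limits each database to a fraction $\mu$ of the message bits, stored without coding. It shows that the optimal cost is obtained by linear interpolation between the points $(\frac{t}{N},\tilde{D}_t)$, $t=1,\cdots,N$. The difficult part is the converse. It first derives a bound made of nested harmonic sums, up to $K-1$ levels deep, of conditional entropies averaged over subsets of databases and messages. It then evaluates these sums for uncoded contents. This bound is imported in \cite{Decentralized}, and the nested sums appear again in \cite{Zhu}.

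Reference \cite{BAWU}, by Banawan, Arasli, Wei and Ulukus, lets the $n$th database store a fraction $m_n$. It expresses the optimal cost as a linear program, and shows that unequal sizes cost nothing. Its converse is taken from \cite{AKT}. Its solution of the linear program uses the optimality conditions of a relaxed problem, followed by an existence argument based on positive linear dependence. Woolsey, Chen and Ji \cite{WCJ} made the placement constructive through an iterative filling algorithm, with a convergence analysis and a separate reduction for non-integer $\sum_n m_n$. To our knowledge, the converse of \cite{AKT} together with the placement of \cite{BAWU} or \cite{WCJ} is the simplest proof available so far.

In this paper, we prove the two theorems of \cite{BAWU} from the basic properties of entropy alone. The new ingredient is the converse, Lemma~\ref{lem-converse}. A bit with $r$ copies can contribute to at most $r$ answers in a chain rule expansion. Hence, the factor $\frac{1}{N}$ lost in each round of the Sun-Jafar induction \cite{SunJafar} can be replaced by $\frac{1}{r}$, separately for each bit. Sorting the bits by $r$ makes the resulting inequalities telescope, and the objective of the linear program appears directly. The two devices involved are familiar elsewhere: the coordinate-wise expansion is used in the chain rule proof of Shearer's lemma \cite{Radhakrishnan}, and summation by parts along a sorted order is used in the greedy algorithm for polymatroids \cite{Edmonds}.

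The other ingredients are known, and we include their short proofs. The retrieval scheme is that of \cite{TSC}, applied to each message partition as in \cite{AKT,BAWU}. The placement is McNaughton's wrap-around rule \cite{McNaughton}, or equivalently, Madow's systematic sampling \cite{Madow}. This rule is used for wireless caching in \cite{Geographic}, and related cyclic placements are used for homogeneous PIR in \cite{WCJ,GZT}. Here, it takes the place of both the existence argument of \cite{BAWU} and the algorithm of \cite{WCJ}.

\section{System Model}
We use the model of \cite{BAWU}. The messages $W_1,\cdots,W_K$ have $L$ bits each, and all $KL$ bits are independent and uniform. An uncoded placement assigns each bit to a subset of $[N]=\{1,\cdots,N\}$, and the content $Z_n$ of the $n$th database consists of the bits whose subset contains $n$. Different messages may be placed differently. Let $\alpha_\cs$ be the fraction of the $KL$ bits assigned exactly to $\cs$. Given $0\leq m_n\leq 1$, the storage constraints $H(Z_n)\leq m_nKL$ read,
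\begin{align}\label{storage}
\sum_{\cs:n\in\cs}\alpha_\cs\leq m_n, \quad n\in[N]
\end{align}

To obtain $W_\theta$, the user sends queries $Q_{1:N}^{[\theta]}$ that are independent of the messages. The $n$th database returns $A_n^{[\theta]}$, a function of $Q_n^{[\theta]}$ and $Z_n$. Privacy is the equality in distribution,
\begin{align}\label{privacy}
(Q_n^{[\theta]},A_n^{[\theta]},W_{1:K})\sim(Q_n^{[\theta']},A_n^{[\theta']},W_{1:K}), \quad n\in[N],\quad \theta,\theta'\in[K]
\end{align}
and reliability is the requirement,
\begin{align}\label{reliability}
\epsilon=\max_{\theta\in[K]}H(W_\theta|Q_{1:N}^{[\theta]},A_{1:N}^{[\theta]})=o(L)
\end{align}
The download cost is $D=\sum_{n=1}^N H(A_n^{[\theta]})$, which does not depend on $\theta$ by \eqref{privacy}. The optimal normalized download cost $D^*(\bm{m})$ is the infimum of $\liminf \frac{D}{L}$ over all sequences of placements and retrieval schemes with $L\rightarrow\infty$ that satisfy \eqref{storage}--\eqref{reliability}. The infimum over an empty set is $\infty$. We denote the sum storage by $m_s=\sum_{n=1}^N m_n$.

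\section{Main Results}
The following are Theorems~1 and 2 of \cite{BAWU}, with the optimal value written out in the second. We prove Theorem~\ref{Thm1} in Section~\ref{general} and Theorem~\ref{Thm2} in Section~\ref{equivalence}. Section~\ref{example} is an illustration, and the proofs do not depend on it.

\begin{theorem}\label{Thm1}
For all $K$, $N$ and $\bm{m}$, the cost $D^*(\bm{m})$ equals the value of the following linear program, whose variables are indexed by the non-empty sets $\cs\subseteq[N]$,
\begin{align}\label{LP}
\min_{\alpha_\cs\geq 0}\quad &\sum_{\cs}\alpha_\cs\tilde{D}_{|\cs|}\notag\\
\st\quad &\sum_{\cs}\alpha_\cs=1\notag\\
&\sum_{\cs:n\in\cs}\alpha_\cs\leq m_n,\quad n\in[N]
\end{align}
\end{theorem}

\begin{theorem}\label{Thm2}
If $m_s<1$, then PIR is impossible. Otherwise, with $t=\lfloor m_s\rfloor$ and $\delta=m_s-t$,
\begin{align}\label{value}
D^*(\bm{m})=(1-\delta)\tilde{D}_t+\delta\tilde{D}_{t+1}
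\end{align}
In particular, $D^*(\bm{m})=D^*(\bar{\bm{m}})$, where every entry of $\bar{\bm{m}}$ equals $\mu=\frac{m_s}{N}$.
\end{theorem}

\begin{remark}
The nested-sum bound of \cite{AKT} is valid for coded contents as well, whereas our converse needs uncoded contents. This generality is not used in Theorems~\ref{Thm1} and \ref{Thm2}, and giving it up is what allows us to work with individual bits.
\end{remark}

\section{Representative Example: $N=3$}\label{example}
We take $K=3$, so that $(\tilde{D}_1,\tilde{D}_2,\tilde{D}_3)=(3,\frac{7}{4},\frac{13}{9})$.

\subsection{Converse Weights}
The converse goes through the messages one at a time. It charges each bit of the $k$th message $r^{1-k}$ downloaded bits, where $r$ is the number of copies of that bit:
\begin{align*}
\begin{array}{c|ccc}
 & r=1 & r=2 & r=3\\ \hline
k=1 & 1 & 1 & 1\\
k=2 & 1 & 1/2 & 1/3\\
k=3 & 1 & 1/4 & 1/9
\end{array}
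\end{align*}
Each row is non-increasing, so it is a non-negative combination of $(1,0,0)$, $(1,1,0)$ and $(1,1,1)$. Each of these vectors corresponds to one entropy inequality, in which we condition on the bits in its zero positions. The column sums are $3$, $\frac{7}{4}$ and $\frac{13}{9}$. Thus, rotating the order of the messages produces the objective of \eqref{LP}.

\subsection{Explicit Storage Assignment}
Let $\bm{m}=(0.9,0.6,0.3)$. Lay intervals of these lengths end to end, as $[0,0.9)$, $[0.9,1.5)$ and $[1.5,1.8)$, and reduce them modulo 1. Viewing each message as $[0,1)$, the databases store $[0,0.9)$, $[0.9,1)\cup[0,0.5)$ and $[0.5,0.8)$, respectively. This gives,
\begin{align}
\alpha_{12}=0.5,\quad \alpha_{13}=0.3,\quad \alpha_1=\alpha_2=0.1
\end{align}
The cost is $0.2\cdot 3+0.8\cdot\frac{7}{4}=2$, which is \eqref{value} at $m_s=1.8$.

\section{Optimal Download Cost for the General Problem}\label{general}
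This section proves Theorem~\ref{Thm1}.

\subsection{General Achievability Proof}
We begin with the scheme of \cite{TSC} for replicated databases.

\begin{lemma}\label{lem-scheme}
If $\ell$ databases hold the same $K$ strings of $b$ bits each, then any one string can be retrieved privately and without error at a cost of at most $\tilde{D}_\ell b+(K+1)\ell$.
\end{lemma}
\begin{Proof}
For $\ell=1$, download everything. For $\ell\geq 2$, pad the $k$th string with zeros and cut it into blocks $w_{k,1},\cdots,w_{k,\ell-1}$ of $s=\lceil\frac{b}{\ell-1}\rceil$ bits. Let $w_{k,0}$ be the zero block, and label the databases by $\mathbb{Z}_\ell$. The user draws $F$ uniformly from $\mathbb{Z}_\ell^K$ and sends to database $n$ the vector $q$ obtained by adding $n$ to the $\theta$th coordinate of $F$. The answer to $q$ is $\bigoplus_k w_{k,q_k}$.

Each query is uniform for every $\theta$, so the scheme is private. The $n$th answer is $w_{\theta,F_\theta+n}\oplus V$, with $V$ common to all $n$. The answer with $n=-F_\theta$ reveals $V$, and the others then reveal all desired blocks. Finally, a query is zero with probability $\ell^{-K}$, in which case its answer is zero. Each answer therefore has entropy at most $1+(1-\ell^{-K})s$. Since $\ell(1-\ell^{-K})=(\ell-1)\tilde{D}_\ell$, the total is at most $\ell+\tilde{D}_\ell(\ell-1)s\leq\tilde{D}_\ell b+(K+1)\ell$.
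\end{Proof}

\medskip
Given a feasible point of \eqref{LP}, assign $\lfloor\alpha_\cs L\rfloor$ bits of every message to each non-empty $\cs$. This respects \eqref{storage}. Apply Lemma~\ref{lem-scheme} within each $\cs$, with independent randomness. The joint distribution of the queries seen by any one database does not depend on $\theta$, so \eqref{privacy} holds. The rounding leaves out fewer than $2^N$ bits of each message, and none when all $\alpha_\cs L$ are integers, so \eqref{reliability} holds. The cost is at most $L\sum_\cs\alpha_\cs\tilde{D}_{|\cs|}+O(1)$. Hence, $D^*(\bm{m})$ is at most the value of \eqref{LP}.

\subsection{General Converse Proof}
Fix any uncoded placement and any private retrieval scheme. List the $M=KL$ message bits as $X_1,\cdots,X_M$ in such a way that,
\begin{align}\label{sorted}
r_1\leq r_2\leq\cdots\leq r_M
\end{align}
where $r_i$ is the number of databases that store $X_i$, and we put $r_i=1$ if none does. Let $\ci_k\subseteq[M]$ be the set of positions of the bits of $W_k$ in this list.

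\begin{lemma}\label{lem-converse}
With $\epsilon$ as in \eqref{reliability}, the download cost satisfies,
\begin{align}\label{ordered}
D\geq\sum_{k=1}^K\sum_{i\in\ci_k}r_i^{1-k}-K\epsilon
\end{align}
\end{lemma}
\begin{Proof}
For $k\in[K+1]$ and $i\in[M]$, let $Y_{k,i}=(W_{1:k-1},X_{i+1:M})$, and define,
\begin{align}\label{def-e}
e_{k,i}=\sum_{n=1}^N I(X_i;A_n^{[\theta]}|Q_{1:N}^{[\theta]},Y_{k,i})
\end{align}
This number does not depend on $\theta$. Indeed, the queries are independent of the messages, so the conditional distribution of $(A_n^{[\theta]},W_{1:K})$ given $Q_{1:N}^{[\theta]}$ depends only on $Q_n^{[\theta]}$. We may thus replace $Q_{1:N}^{[\theta]}$ by $Q_n^{[\theta]}$ in the $n$th term and apply \eqref{privacy}.

Now fix $k\in[K]$, take $\theta=k$, and abbreviate $Q=Q_{1:N}^{[k]}$, $A_n=A_n^{[k]}$ and $A=A_{1:N}^{[k]}$. We claim that,
\begin{align}\label{copies}
e_{k+1,i}\leq r_i\,I(X_i;A|Q,Y_{k+1,i})
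\end{align}
If $X_i$ belongs to $W_{1:k}$, both sides are zero. Otherwise, consider a database $n$ that does not store $X_i$. Then, $(A_n,Q,Y_{k+1,i})$ is a function of $Q$ and the bits other than $X_i$, so it is independent of $X_i$, and the $n$th term of $e_{k+1,i}$ vanishes. At most $r_i$ terms remain, and each is at most $I(X_i;A|Q,Y_{k+1,i})$ since $A_n$ is a part of $A$. This proves \eqref{copies}.

For every $j\in[M]$, we have,
\begin{align}
\sum_{i\leq j}e_{k,i}&=\sum_{n=1}^N H(A_n|Q,Y_{k,j})\label{c1}\\
&\geq H(A|Q,Y_{k,j})\label{c2}\\
&=I(W_k;A|Q,Y_{k,j})+H(A|Q,Y_{k+1,j})\label{c3}\\
&\geq|\ci_k\cap[j]|-\epsilon+\sum_{i\leq j}I(X_i;A|Q,Y_{k+1,i})\label{c4}\\
&\geq|\ci_k\cap[j]|-\epsilon+\sum_{i\leq j}\frac{e_{k+1,i}}{r_i}\label{c5}
\end{align}
where \eqref{c1} is the chain rule over $X_j,X_{j-1},\cdots,X_1$, together with the fact that the queries and all the bits determine the answers; \eqref{c2} is subadditivity; \eqref{c3} holds since $Y_{k+1,j}$ consists of $Y_{k,j}$ and $W_k$; \eqref{c4} uses $H(W_k|Q,Y_{k,j})=|\ci_k\cap[j]|$ and \eqref{reliability} for the first term, and the same chain rule for the second; and \eqref{c5} is \eqref{copies}.

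Let $c_i=r_i^{1-k}$ and $c_{M+1}=0$. By \eqref{sorted}, $c_j-c_{j+1}\geq 0$. Multiply the inequality \eqref{c1}--\eqref{c5} by $c_j-c_{j+1}$ and sum over $j$. Since $\sum_{j\geq i}(c_j-c_{j+1})=c_i$ and $c_1\leq 1$, we obtain,
\begin{align}\label{telescope}
\sum_{i=1}^M r_i^{1-k}e_{k,i}\geq\sum_{i\in\ci_k}r_i^{1-k}-\epsilon+\sum_{i=1}^M r_i^{-k}e_{k+1,i}
\end{align}
The last sum is the left hand side with $k+1$ in place of $k$, so these inequalities telescope over $k=1,\cdots,K$. For $k=1$, the left hand side is at most $D$, by \eqref{c1} with $j=M$. For $k=K$, the last sum is non-negative. This gives \eqref{ordered}.
\end{Proof}

\medskip
Lemma~\ref{lem-converse} holds for every numbering of the messages. Under the $K$ cyclic shifts of the numbering, the bit $X_i$ receives each of the weights $1,r_i^{-1},\cdots,r_i^{1-K}$ exactly once. Averaging over these shifts yields,
\begin{align}\label{averaged}
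\frac{D}{L}\geq\frac{1}{KL}\sum_{i=1}^M\tilde{D}_{r_i}-\frac{K\epsilon}{L}\geq\sum_{\cs\neq\emptyset}\alpha_\cs\tilde{D}_{|\cs|}-\frac{K\epsilon}{L}
\end{align}
The bits that are stored nowhere are independent of the queries and answers. By \eqref{reliability}, each message has at most $\epsilon$ such bits, so $\alpha_\emptyset\leq\frac{\epsilon}{L}\rightarrow 0$. Together with \eqref{storage}, this shows that every limit point of $(\alpha_\cs)_{\cs\neq\emptyset}\in[0,1]^{2^N-1}$ along a sequence of schemes is feasible in \eqref{LP}. By \eqref{averaged}, $D^*(\bm{m})$ is at least the value of \eqref{LP}, which proves Theorem~\ref{Thm1}.

\section{Equivalence to the Homogeneous Problem}\label{equivalence}
We now solve \eqref{LP}, and thereby prove Theorem~\ref{Thm2}. Summing the storage constraints shows that every feasible point satisfies,
\begin{align}\label{pooled}
1\leq\sum_\cs\alpha_\cs|\cs|\leq m_s
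\end{align}
Thus, \eqref{LP} is infeasible if $m_s<1$. Assume $m_s\geq 1$, and let $g$ be the affine function with $g(t)=\tilde{D}_t$ and $g(t+1)=\tilde{D}_{t+1}$. As $\tilde{D}_x$ is convex and non-increasing in $x$, the function $g$ is non-increasing, and $\tilde{D}_\ell\geq g(\ell)$ for every positive integer $\ell$. By \eqref{pooled},
\begin{align}\label{line}
\sum_\cs\alpha_\cs\tilde{D}_{|\cs|}\geq g\Big(\sum_\cs\alpha_\cs|\cs|\Big)\geq g(m_s)=(1-\delta)\tilde{D}_t+\delta\tilde{D}_{t+1}
\end{align}
The wrap-around rule \cite{McNaughton,Madow} attains this bound.

\begin{lemma}\label{lem-wrap}
The program \eqref{LP} has a feasible point in which the sets of size $t$ have total weight $1-\delta$ and the sets of size $t+1$ have total weight $\delta$.
\end{lemma}
\begin{Proof}
Cut $[0,m_s)$ into consecutive half-open intervals $J_1,\cdots,J_N$ of lengths $m_1,\cdots,m_N$. For $U$ uniform on $[0,1)$, define,
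\begin{align}\label{wrap}
\cs(U)=\{n:J_n\cap(U+\mathbb{Z})\neq\emptyset\},\qquad \alpha_\cs=\mathbb{P}(\cs(U)=\cs)
\end{align}
Since $m_n\leq 1$, the interval $J_n$ contains at most one point of $U+\mathbb{Z}$, and it contains one with probability $m_n$. Hence, $\sum_{\cs:n\in\cs}\alpha_\cs=m_n$. For the same reason, $|\cs(U)|$ is the number of points of $U+\mathbb{Z}$ in $[0,m_s)$. This number is $t+1$ if $U<\delta$, and $t\geq 1$ otherwise.
\end{Proof}

\medskip
The point in Lemma~\ref{lem-wrap} has cost $(1-\delta)\tilde{D}_t+\delta\tilde{D}_{t+1}$, so Theorem~\ref{Thm1} and \eqref{line} give \eqref{value}. Since $\bm{m}$ and $\bar{\bm{m}}$ have the same sum, $D^*(\bm{m})=D^*(\bar{\bm{m}})$. This proves Theorem~\ref{Thm2}.

\begin{remark}
The set $\cs(u)$ changes only when $u$ passes the fractional part of an endpoint of some $J_n$. Therefore, \eqref{wrap} splits each message into at most $N+1$ partitions, and into at most $N$ when $m_s$ is an integer. The latter count is the one obtained algorithmically in \cite{WCJ}.
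\end{remark}

\section{Conclusions}
We gave a self-contained proof of the capacity of PIR from heterogeneous uncoded caching databases, and of its equality with the homogeneous capacity. The converse is the Sun-Jafar induction carried out with a separate weight for each bit, and it reduces to the telescoping inequality \eqref{telescope}. The resulting linear program is solved by one line through two points and the wrap-around placement \eqref{wrap}. Taking equal storage sizes gives a short proof of the homogeneous capacity result of \cite{AKT} as well.

\begin{thebibliography}{99}

\bibitem{Chor}
B.~Chor, E.~Kushilevitz, O.~Goldreich, and M.~Sudan.
Private information retrieval.
\emph{Journal of the ACM}, 45(6):965--981, 1998.

\bibitem{SunJafar}
H.~Sun and S.~A. Jafar.
The capacity of private information retrieval.
\emph{IEEE Trans. on Info. Theory}, 63(7):4075--4088, 2017.

\bibitem{TSC}
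C.~Tian, H.~Sun, and J.~Chen.
Capacity-achieving private information retrieval codes with optimal message size and upload cost.
\emph{IEEE Trans. on Info. Theory}, 65(11):7613--7627, 2019.

\bibitem{AKT}
M.~A. Attia, D.~Kumar, and R.~Tandon.
The capacity of private information retrieval from uncoded storage constrained databases.
2018. arXiv:1805.04104.

\bibitem{Decentralized}
Y.-P. Wei, B.~Arasli, K.~Banawan, and S.~Ulukus.
The capacity of private information retrieval from decentralized uncoded caching databases.
2018. arXiv:1811.11160.

\bibitem{Zhu}
J.~Zhu, Q.~Yan, X.~Tang, and Y.~Miao.
Capacity-achieving private information retrieval schemes from uncoded storage constrained servers with low sub-packetization.
2021. arXiv:2102.08058.

\bibitem{BAWU}
K.~Banawan, B.~Arasli, Y.-P. Wei, and S.~Ulukus.
The capacity of private information retrieval from heterogeneous uncoded caching databases.
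2019. arXiv:1902.09512.

\bibitem{WCJ}
N.~Woolsey, R.-R. Chen, and M.~Ji.
Private information retrieval from heterogeneous uncoded storage constrained databases with reduced sub-messages.
2019. arXiv:1904.02131.

\bibitem{Radhakrishnan}
J.~Radhakrishnan.
Entropy and counting.
In \emph{Computational Mathematics, Modelling and Algorithms}. Narosa, 2003.

\bibitem{Edmonds}
J.~Edmonds.
Submodular functions, matroids, and certain polyhedra.
In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{McNaughton}
R.~McNaughton.
Scheduling with deadlines and loss functions.
\emph{Management Science}, 6(1):1--12, 1959.

\bibitem{Madow}
W.~G. Madow.
On the theory of systematic sampling, II.
\emph{Annals of Mathematical Statistics}, 20(3):333--354, 1949.

\bibitem{Geographic}
B.~B{\l}aszczyszyn and A.~Giovanidis.
Optimal geographic caching in cellular networks.
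2014. arXiv:1409.7626.

\bibitem{GZT}
T.~Guo, R.~Zhou, and C.~Tian.
New results on the storage-retrieval tradeoff in private information retrieval systems.
2020. arXiv:2008.00960.

\end{thebibliography}
\end{document}
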